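\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\ct}{ct}

\title{\Large\textbf{Monotonicity and hot spots for solutions of nonlinear Neumann problems in balls}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $-\Delta u=f(u)$ in a ball of $\R^N$ under the Neumann condition. According to Yanagida's nonlinear hot spots conjecture, a nonconstant solution with an interior critical point has Morse index at least two. This was proved by Miyamoto in the disc. We prove it in every dimension $N\ge4$, with no structural assumption on $f$. More precisely, a nonconstant solution of index at most $N-3$ is strictly increasing in some direction, and its only critical points are two antipodal points of the boundary. If $f$ is convex, the same holds in every dimension up to index $N$, which is optimal. Quasilinear equations and geodesic balls are also treated. The case of a general nonlinearity in dimension three is left open. The proof uses the gradient of $u$ along a family of two-dimensional spheres, selected by a topological argument, and then rotations whose centre slides along a diameter.
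\end{abstract}

\section{Introduction}

This paper is concerned with the critical points of solutions to a semilinear Neumann problem in the unit ball $B\subset\R^N$, $N\ge2$. We begin with the notation. Let $f\in C^{1,\alpha}_{\rm loc}(\R)$, and let $u\in C^2(\overline B)$ satisfy
\begin{equation}\label{P}
\left\{\begin{array}{ll}
-\Delta u=f(u)\qquad&\text{in }B,\\
\noalign{\medskip}
\frac{\partial u}{\partial\nu}=0&\text{on }\partial B.
\end{array}\right.
\end{equation}
By Schauder theory $u\in C^3(\overline B)$. The linearized operator and its quadratic form are
\[
L_u:=-\Delta-f'(u),\qquad
Q(v):=\int_B\Big(|\nabla v|^2-f'(u)\,v^2\Big)\,dx,\quad v\in H^1(B).
\]
We write $E^-$ for the span of the Neumann eigenfunctions of $L_u$ with negative eigenvalue. Its dimension $m(u)$ is the Morse index of $u$. Orthogonality of functions always refers to the scalar product $\langle\cdot,\cdot\rangle$ of $L^2(B)$. We say that $u$ is \emph{axially symmetric about} a unit vector $p$ if it is invariant under all orthogonal maps that fix $p$.

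In a convex domain every nonconstant solution has $m(u)\ge1$, by the theorem of Casten--Holland \cite{CH} and Matano \cite{Ma}. A conjecture due to Yanagida (see \cite{Mi2}) asserts that $m(u)\ge2$ as soon as such a solution has an interior critical point. For linear $f$ this is a strong form of the hot spots conjecture. Our main result is the following.

\begin{theorem}\label{main}
Let $u$ be a nonconstant solution to \eqref{P}. Suppose that one of the following conditions holds:
\begin{enumerate}
\item $m(u)\le N-3$;
\item $m(u)\le N$, and $f$ is convex or concave;
\item $m(u)\le1$, and $u$ is symmetric about a hyperplane through the origin.
\end{enumerate}
Then there is a unit vector $p$ such that $u$ is axially symmetric about $p$ and
\begin{equation}\label{mono}
\frac{\partial u}{\partial p}>0\quad\text{in }\overline B\setminus\{p,-p\}.
\end{equation}
The only critical points of $u$ in $\overline B$ are its maximum point $p$ and its minimum point $-p$. For every $t$ with $u(-p)<t<u(p)$, the level set $\{u=t\}$ is a graph over a ball of the hyperplane $p^\perp$.
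\end{theorem}

\begin{corollary}\label{cor}
The nonlinear hots spots conjecture holds in the ball of\/ $\R^N$ for every $N\ge4$. Indeed, a nonconstant solution to \eqref{P} with a critical point in $B$ has Morse index at least $N-2$, whatever $f$ is.
\end{corollary}

The tools are collected in Section~\ref{prelim}, and the theorem is proved in Section~\ref{proof}. Section~\ref{quasi} extends it to a class of quasilinear operators that includes the mean curvature operator, and Section~\ref{geo} to geodesic balls of the sphere and of hyperbolic space. The examples in Section~\ref{exe} show, in particular, that the conclusion may fail when $m(u)=N+1$.

\begin{remark}
For $N=2$ the conjecture was proved by Miyamoto \cite{Mi1,Mi2}. His method counts the nodal domains of rotational derivatives of $u$, and the counting depends on the topology of the plane. We also use rotational derivatives, but through the maximum principle. For $N=3$ our result is partial: we obtain the conjecture if $f$ is convex or concave, or if $u$ has a plane of symmetry, and we do not know whether it holds in general. Some restriction on the convex domain is necessary in high dimension, because de Dios Pont \cite{dD} found counterexamples there even for linear $f$.

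The deduction of axial symmetry from a bound on the Morse index goes back to Pacella \cite{Pa}. It was developed in \cite{PW,GPW} for Dirichlet problems in which $f$ or $f'$ is convex. Lemma~\ref{split} and Part~II of the proof, which deal with convex $f$, follow those papers. The corresponding splitting and sign arguments under mixed boundary conditions are found in \cite[Lemmas 2.1 and 2.3]{GG}.

Under Condition~1 no convexity is available, and we rely on Lemmas~\ref{spheres} and~\ref{grass} instead. The test functions in the first of them are the derivatives of $u$ along conformal vector fields of two-dimensional spheres. Summing a second variation over such fields is a classical device in geometry \cite{LS,Xin}. The second lemma is a known topological fact, which underlies the centre transversal theorem \cite{Do,ZV}.
\end{remark}

\section{Preliminary results}\label{prelim}

We shall use the following consequence of the eigenfunction expansion:
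\begin{equation}\label{spec}
\begin{gathered}
\text{if $v\in H^1(B)$ is orthogonal to $E^-$, then $Q(v)\ge0$,}\\
\text{and $Q(v)=0$ only if $L_uv=0$ weakly.}
\end{gathered}
\end{equation}

For a unit vector $e$, let $\sigma_e$ be the reflection across $e^\perp$, and let $B(e):=\{x\in B:x\cdot e>0\}$. The boundary of $B(e)$ contains the flat part $D(e):=B\cap e^\perp$ and the open hemisphere $\Sigma(e):=\{x\in\partial B:x\cdot e>0\}$. We denote by $H(e)$ the space of functions in $H^1(B(e))$ with zero trace on $D(e)$. When extended by zero, they belong to $H^1(B)$. Define
\[
\lambda(e):=\min\big\{Q(v):v\in H(e),\ \langle v,v\rangle=1\big\}.
\]
This is the first eigenvalue of $L_u$ in $B(e)$ with the Dirichlet condition on $D(e)$ and the Neumann condition on $\Sigma(e)$. It is simple, and the minimizers are $\pm\varphi_e$, where $\varphi_e>0$ in $B(e)$. By the Hopf lemma and the Neumann condition,
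\begin{equation}\label{hopf}
\varphi_e>0\quad\text{on }\Sigma(e).
\end{equation}
Here and below, the strong maximum principle and the Hopf lemma are applied to nonnegative solutions at points where they vanish, so the sign of the zero-order coefficient plays no role \cite[Section 3.2]{GT}. Rotating $B(e)$ onto a fixed half-ball produces a potential that varies continuously in the uniform norm. Hence $\varphi_e$ depends continuously on $e$ in $L^2(B)$.

For $a,b\in\R^N$ we introduce the rotational derivative
\[
R_{ab}u:=(b\cdot x)\,\partial_au-(a\cdot x)\,\partial_bu,
\qquad\text{where }\partial_a:=a\cdot\nabla .
\]
The operator $R_{ab}$ commutes with $\Delta$ and with $x\cdot\nabla$. Therefore
\begin{equation}\label{kernel}
L_uR_{ab}u=0\ \text{ in }B,\qquad
\frac{\partial}{\partial\nu}R_{ab}u=0\ \text{ on }\partial B,\qquad
Q(R_{ab}u)=0.
\end{equation}
Since $f$ does not depend on $x$, we also have $L_u\partial_au=0$ in $B$.

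We call $e$ a \emph{stable direction of symmetry} if $u\circ\sigma_e=u$ and $\lambda(e)\ge0$. The first two lemmas reduce Theorem~\ref{main} to the existence of such a direction.

\begin{lemma}[Axis lemma]\label{axis}
Let $u$ be a nonconstant solution to \eqref{P} with a stable direction of symmetry $e$. Then $\lambda(e)=0$, and there is a unit vector $p\perp e$ such that $u$ is axially symmetric about $p$ and $R_{pe}u$ is a positive multiple of $\varphi_e$ in $B(e)$.
\end{lemma}

\begin{proof}
By symmetry, $\partial_eu=0$ on $D(e)$. Thus, for every $a\perp e$, the restriction of $R_{ae}u$ to $B(e)$ belongs to $H(e)$. By \eqref{kernel} it is either zero or an eigenfunction with eigenvalue $0$. In the second case $\lambda(e)=0$, because $\lambda(e)\ge0$. Since $\lambda(e)$ is simple and $R_{ae}u$ is linear in $a$, there is a vector $q\perp e$ such that
\[
R_{ae}u=(q\cdot a)\,\varphi_e\quad\text{in }B(e),\qquad\text{for all }a\perp e.
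\]
The functions $R_{ae}u$ are odd under $\sigma_e$, so they vanish in all of $B$ when $a\perp e,q$. For $a,b\perp e$ the commutator of $R_{ae}$ and $R_{be}$ is $R_{ab}$, up to sign. It follows that $R_{ab}u=0$ for all $a,b\in q^\perp$. As $u$ is also invariant under $\sigma_e$, it is invariant under the whole orthogonal group of $q^\perp$.

It remains to show that $q\ne0$, for then $p=q/|q|$ has the required properties. If $q=0$, then $u$ is radial, and the Neumann condition gives $\nabla u=0$ on $\partial B$. So $\partial_eu$ solves $L_uv=0$ in $B(e)$ and vanishes on the whole boundary of $B(e)$. It is not identically zero, because $u$ is radial and nonconstant. Its extension by zero satisfies $Q(v)=0$. Since $\lambda(e)\ge0$, it is a nonzero multiple of $\varphi_e$, which contradicts \eqref{hopf}.
\end{proof}

Next we move the centre of rotation along the axis.

\begin{lemma}[Sliding the centre]\label{slide}
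Under the assumptions of Lemma~\ref{axis}, all the conclusions of Theorem~\ref{main} hold.
\end{lemma}

\begin{proof}
Choose coordinates in which $p$ and $e$ are the first two basis vectors, and write $u_i=\partial u/\partial x_i$. By Lemma~\ref{axis} and \eqref{hopf},
\[
g:=R_{pe}u=x_2u_1-x_1u_2>0\quad\text{in }B(e)\cup\Sigma(e).
\]
For $b\in(-1,1)$ put
\[
g_b:=g+b\,u_2=x_2u_1-(x_1-b)\,u_2 .
\]
This is a rotational derivative about the point $bp$. It satisfies $L_ug_b=0$ in $B$, and it vanishes on $D(e)$.

We compute $g_b$ on the sphere. At a point $x\in\partial B\setminus\{p,-p\}$ the gradient of $u$ lies in the plane spanned by $p$ and $x$, by axial symmetry, and it is orthogonal to $x$. Hence
\begin{equation}\label{kappa}
\nabla u(x)=\kappa(x)\,(p-x_1x)
\end{equation}
for an axially symmetric function $\kappa$. This gives $g=\kappa x_2$ and $u_2=-x_1g$. Consequently $\kappa>0$ on $\Sigma(e)$, and by symmetry on all of $\partial B\setminus\{p,-p\}$. Moreover
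\begin{equation}\label{gb}
g_b=(1-bx_1)\,g>0\quad\text{on }\Sigma(e).
\end{equation}

Let $v=\max\{-g_b,0\}$ in $B(e)$. By \eqref{gb} we have $v\in H^1_0(B(e))$, and testing the equation for $g_b$ with $v$ yields $Q(v)=0$. Since $\lambda(e)=0$, the function $v$ is a multiple of $\varphi_e$, and \eqref{hopf} forces $v=0$. So $g_b\ge0$ in $B(e)$. From \eqref{gb}, the strong maximum principle and the Hopf lemma we obtain
\begin{equation}\label{strict}
g_b>0\ \text{ in }B(e),\qquad\frac{\partial g_b}{\partial x_2}>0\ \text{ on }D(e).
\end{equation}

Now fix $x\in B$ with $x_2\ge0$, and use \eqref{strict} with $b=x_1$. If $x_2>0$, the first inequality reads $x_2u_1(x)>0$. If $x_2=0$, the second one reads $u_1(x)>0$. By reflection, $u_1>0$ in all of $B$. On $\partial B\setminus\{p,-p\}$ we have $u_1=\kappa\,(1-x_1^2)>0$. This proves \eqref{mono}.

At $\pm p$ the gradient is parallel to $p$ by symmetry, so it vanishes by the Neumann condition. By \eqref{kappa}, the restriction of $u$ to $\partial B$ is a strictly increasing function of $x_1$. By \eqref{mono}, $u$ is strictly increasing along each chord parallel to $p$. Hence $p$ and $-p$ are the only maximum and minimum points.

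Finally, let $u(-p)<t<u(p)$, and let $c\in(-1,1)$ be the number such that $u=t$ on $\partial B\cap\{x_1=c\}$. The closed chord parallel to $p$ at distance $d$ from the axis has endpoints at $x_1=\pm\sqrt{1-d^2}$. It meets $\{u=t\}$ if and only if $|c|\le\sqrt{1-d^2}$, and in that case exactly once. Thus the level set is a graph over the ball of radius $\sqrt{1-c^2}$ in $p^\perp$.
\end{proof}

We turn to the tools that produce a stable direction of symmetry. Let $W\subset\R^N$ be a three-dimensional subspace, and let $P_W$ be the orthogonal projection onto it. Write
\[
y=P_Wx,\qquad z=x-y,\qquad\rho=|y|,\qquad\omega=y/\rho\quad(\text{if }y\ne0).
\]
Away from the set $\{y=0\}$, the ball is foliated by the two-dimensional spheres on which $\rho$ and $z$ are constant. We define
\begin{equation}\label{T}
T_W:=\rho\,\big(P_W\nabla u-(\omega\cdot\nabla u)\,\omega\big),
\end{equation}
with $T_W=0$ where $y=0$. This is the gradient of the function $\omega\mapsto u(\rho\omega+z)$ on the unit sphere of $W$. The matrix $\rho\,(P_W-\omega\otimes\omega)$ is homogeneous of degree one in $y$ and smooth for $y\ne0$. Hence $T_W\colon\overline B\to W$ is Lipschitz continuous. Furthermore, $T_W(x)$ is jointly continuous in $W$ and $x$.

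\begin{lemma}[Two-dimensional spheres]\label{spheres}
Let $u$ be a solution to \eqref{P}. If the components of $T_W$ are orthogonal to $E^-$, then $T_W\equiv0$. In particular, $u\circ\sigma_e=u$ for every unit vector $e\in W$.
\end{lemma}

\begin{proof}
Identify $W$ with $\R^3$ by an orthonormal basis. Write $T=T_W$ and
\[
S:=\omega\times T=y\times P_W\nabla u .
\]
The three components of $S$ are rotational derivatives of $u$, so $Q(S_i)=0$ by \eqref{kernel}. Since $T\perp\omega$, we have $|S|=|T|$.

We claim that the gradients of $S$ and $T$ also have the same norm where $y\ne0$. Let $\partial$ be any directional derivative. Then
\[
\partial S=\partial\omega\times T+\omega\times\partial T .
\]
The first term is parallel to $\omega$ and the second is orthogonal to $\omega$. In addition, $\omega\cdot\partial T=-\partial\omega\cdot T$. Therefore
\begin{equation}\label{pointwise}
\begin{split}
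|\partial S|^2-|\partial T|^2&=|\partial\omega\times T|^2-(\omega\cdot\partial T)^2\\
&=|\partial\omega|^2\,|T|^2-2\,(\partial\omega\cdot T)^2 .
\end{split}
\end{equation}
The differential of $\omega$ is $\rho^{-1}(P_W-\omega\otimes\omega)$, whence
\[
\sum_{j=1}^N|\partial_j\omega|^2=\frac2{\rho^2},\qquad
\sum_{j=1}^N(\partial_j\omega\cdot T)^2=\frac{|T|^2}{\rho^2}.
\]
Summing \eqref{pointwise} over the coordinate directions proves the claim. It follows that
\begin{equation}\label{trace}
\sum_{i=1}^3Q(T_i)=\sum_{i=1}^3Q(S_i)=0 .
\end{equation}

By \eqref{spec}, each $Q(T_i)$ is nonnegative, hence zero, and $L_uT_i=0$. Where $y\ne0$ the field $T$ is of class $C^2$, so $\Delta T=-f'(u)\,T$ pointwise there. Apply the Laplacian to the identity $\omega\cdot T=0$. Since $\Delta\omega$ is parallel to $\omega$ and $\Delta T$ is parallel to $T$, we are left with
\[
0=\sum_{j=1}^N\partial_j\omega\cdot\partial_jT=\frac1{\rho^2}\,\Delta_\omega u,
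\]
where $\Delta_\omega$ is the Laplace--Beltrami operator of the unit sphere of $W$. A harmonic function on a sphere is constant. Thus $u$ does not depend on $\omega$, and $T\equiv0$.
\end{proof}

The next lemma allows us to choose $W$ so that the orthogonality conditions are met. We include its short proof. For a Euclidean space $X$, we denote by $G_3(X)$ the Grassmannian of its three-dimensional subspaces.

\begin{lemma}[Choice of the subspace]\label{grass}
Let $n=\dim X\ge3$ and $0\le\ell\le n-3$. Let $s_1,\dots,s_\ell\colon G_3(X)\to X$ be continuous maps such that $s_k(W)\in W$ for all $k$ and $W$. Then they have a common zero.
\end{lemma}

\begin{proof}
We may suppose that $n>3$ and, after adding zero maps, that $\ell=n-3$. Then $(s_1,\dots,s_\ell)$ is a section of the vector bundle with fibre $W^\ell$ over the closed manifold $G_3(X)$. The rank $3(n-3)$ of this bundle equals the dimension of the base. All smooth sections with nondegenerate zeros therefore have the same number of zeros modulo $2$, by intersection theory \cite[Chapter 5]{Hi}. If our section had no zeros, neither would a close smooth approximation, and this number would be even.

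On the other hand, take orthonormal vectors $a_1,\dots,a_\ell\in X$, and consider the section $W\mapsto(P_Wa_1,\dots,P_Wa_\ell)$. Its only zero is $W_0=\{a_1,\dots,a_\ell\}^\perp$. The subspaces near $W_0$ are the graphs of linear maps $M\colon W_0\to W_0^\perp$, and for them $P_Wa_k=M^{T}a_k+O(|M|^2)$. So this zero is nondegenerate, and the number in question is odd.
\end{proof}

The last lemma of this section is needed only for Condition~2.

\begin{lemma}[A stable half-ball]\label{split}
If $m(u)\le N$, then $\lambda(e)\ge0$ for some unit vector $e$.
\end{lemma}

\begin{proof}
The claim is obvious when $m(u)=0$. Otherwise let $m=m(u)$, and let $\psi_1,\dots,\psi_m$ be a basis of $E^-$ in which $\psi_1>0$ is a first eigenfunction. The function
\[
v_e:=\langle\varphi_{-e},\psi_1\rangle\,\varphi_e-\langle\varphi_e,\psi_1\rangle\,\varphi_{-e}
\]
is orthogonal to $\psi_1$, and the map $e\mapsto v_e\in L^2(B)$ is continuous and odd. Since $m-1\le N-1$, the Borsuk--Ulam theorem gives an $e$ for which $v_e$ is also orthogonal to $\psi_2,\dots,\psi_m$. By \eqref{spec},
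\[
0\le Q(v_e)=\langle\varphi_{-e},\psi_1\rangle^2\,\lambda(e)+\langle\varphi_e,\psi_1\rangle^2\,\lambda(-e).
\]
Both coefficients are positive, so $\lambda(e)\ge0$ or $\lambda(-e)\ge0$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

By Lemma~\ref{slide}, it suffices to find a stable direction of symmetry under each of the three conditions.

\begin{proof}[Proof of Theorem~\ref{main}]
\textit{Part I.} Assume Condition~1. Let $e_1,\dots,e_j$ be a maximal orthonormal family, possibly empty, such that $u\circ\sigma_{e_i}=u$ for every $i$. We show that one of its members is a stable direction of symmetry. Suppose, to the contrary, that $\lambda(e_i)<0$ for all $i=1,\dots,j$.

The reflections $\sigma_{e_i}$ commute with each other and with $L_u$, so they leave $E^-$ invariant. Let $E_0\subset E^-$ be the subspace of the functions that are even under all of them. For each $i$, the odd extension
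\[
\phi_i:=\varphi_{e_i}-\varphi_{e_i}\circ\sigma_{e_i}
\]
is a Neumann eigenfunction of $L_u$ in $B$ with eigenvalue $\lambda(e_i)$, and so it belongs to $E^-$. It is odd under $\sigma_{e_i}$. It is even under $\sigma_{e_k}$ for $k\ne i$, because $\varphi_{e_i}$ is the unique positive normalized eigenfunction in $B(e_i)$. Hence $\phi_1,\dots,\phi_j$ are orthogonal to each other and to $E_0$. Letting $X=\{e_1,\dots,e_j\}^\perp$, we deduce that
\[
0\le\ell:=\dim E_0\le m(u)-j\le N-3-j=\dim X-3 .
\]

Take a basis $\psi_1,\dots,\psi_\ell$ of $E_0$, and define
\[
s_k(W):=\int_B\psi_k\,T_W\,dx\in W,\qquad W\in G_3(X).
\]
These maps are continuous. By Lemma~\ref{grass} there is a subspace $W\subset X$ such that the components of $T_W$ are orthogonal to $E_0$. Since $W$ is orthogonal to $e_1,\dots,e_j$, formula \eqref{T} shows that these components are even under each $\sigma_{e_i}$. Their orthogonal projections onto $E^-$ are even as well. The projections thus belong to $E_0$, and must be zero.

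Lemma~\ref{spheres} now gives $u\circ\sigma_e=u$ for every unit vector $e\in W$. This contradicts the maximality of the family $e_1,\dots,e_j$.

\textit{Part II.} Assume Condition~2. Replacing $u$ by $-u$ and $f(s)$ by $-f(-s)$ if necessary, we may take $f$ convex. For a unit vector $e$, the function $w_e:=u\circ\sigma_e-u$ vanishes on $D(e)$, satisfies the Neumann condition on $\partial B$, and solves
\begin{equation}\label{diff}
-\Delta w_e-c_ew_e=0,\qquad c_e:=\int_0^1f'(u+sw_e)\,ds .
\end{equation}
By convexity, $L_uw_e\ge0$.

Choose $e$ as in Lemma~\ref{split}. We test the last inequality with the function $v\in H(e)$ equal to $\max\{-w_e,0\}$ in $B(e)$, and find $Q(v)\le0$. Since $\lambda(e)\ge0$, the function $v$ is a multiple of $\varphi_e$. So $w_e$ does not change sign in $B(e)$. If $w_e\equiv0$, we are done. If not, the strong maximum principle gives $\epsilon w_e>0$ in $B(e)$ for some $\epsilon\in\{1,-1\}$.

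Let $e(t)$, $0\le t\le\pi$, be a half great circle from $e$ to $-e$. Denote by $\mu_1(t)<\mu_2(t)$ the first two eigenvalues of $-\Delta-c_{e(t)}$ in $H(e(t))$. They are continuous in $t$. Put
\[
I:=\{t\in[0,\pi]:\epsilon\,w_{e(t)}>0\text{ in }B(e(t))\}.
\]
We have $0\in I$. We also have $\pi\notin I$, because $w_{-e}=w_e$ is odd under $\sigma_e$.

If $t_0\in I$, then $\mu_1(t_0)=0<\mu_2(t_0)$ by \eqref{diff}. For $t$ close to $t_0$ we still have $\mu_2(t)>0$, and $\epsilon w_{e(t)}$ is positive somewhere in $B(e(t))$. By \eqref{diff} it is then a first eigenfunction, so $t\in I$. Thus $I$ is relatively open.

Let $t_*>0$ be the smallest element of $[0,\pi]\setminus I$. By continuity, $\epsilon w_{e(t_*)}\ge0$ in $B(e(t_*))$ and $\mu_1(t_*)=0$. Since $t_*\notin I$, the strong maximum principle gives $w_{e(t_*)}\equiv0$. Hence $c_{e(t_*)}=f'(u)$ and $\lambda(e(t_*))=\mu_1(t_*)=0$. So $e(t_*)$ is a stable direction of symmetry.

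\textit{Part III.} Assume Condition~3, and let $u\circ\sigma_e=u$. Then $\lambda(e)=\lambda(-e)$. If this number were negative, $Q$ would be negative definite on the span of $\varphi_e$ and $\varphi_{-e}$, contrary to $m(u)\le1$. So $e$ is a stable direction of symmetry.

\textit{Conclusion.} In each case Lemmas~\ref{axis} and~\ref{slide} apply, and the theorem follows.
\end{proof}

\section{Quasilinear equations}\label{quasi}

Let $a\in C^2([0,\infty))$ satisfy
\begin{equation}\label{a}
a'(t)<0\quad\text{and}\quad a(t)+2t\,a'(t)>0\qquad\text{for all }t\ge0.
\end{equation}
For instance, $a(t)=(1+t)^{(s-2)/2}$ is allowed for $1\le s<2$, and $s=1$ gives the mean curvature operator. We consider solutions $u\in C^3(\overline B)$ of
\begin{equation}\label{QP}
\left\{\begin{array}{ll}
-\operatorname{div}\big(a(|\nabla u|^2)\,\nabla u\big)=f(u)\qquad&\text{in }B,\\
\noalign{\medskip}
\frac{\partial u}{\partial\nu}=0&\text{on }\partial B.
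\end{array}\right.
\end{equation}
In this section only, $L_u$, $E^-$ and $m(u)$ refer to the quadratic form
\[
Q(v):=\int_B\Big(a\,|\nabla v|^2+2a'\,(\nabla u\cdot\nabla v)^2-f'(u)\,v^2\Big)\,dx,
\]
where $a$ and $a'$ are evaluated at $|\nabla u|^2$.

\begin{theorem}
Let $u$ be a nonconstant solution to \eqref{QP} that satisfies Condition~1 or Condition~3 of Theorem~\ref{main}. Then the conclusions of that theorem hold.
\end{theorem}

\begin{proof}
By \eqref{a}, $L_u$ is uniformly elliptic, and its principal coefficients are of class $C^1$. Since $\nabla u$ is tangent to $\partial B$, its conormal derivative is $a\,\partial/\partial\nu$. The equation is invariant under rigid motions, so \eqref{kernel} holds and the partial derivatives of $u$ solve $L_uv=0$. Hence the proofs of Lemmas~\ref{axis} and~\ref{slide}, and Parts~I and~III of Section~\ref{proof}, need no change.

Only Lemma~\ref{spheres} has to be checked. We still have $|S|=|T|$ and $|\nabla S|=|\nabla T|$. For $\partial=\nabla u\cdot\nabla$ we find $\partial\omega=T/\rho^2$, so \eqref{pointwise} becomes
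\[
|\partial S|^2-|\partial T|^2=-\frac{|T|^4}{\rho^4}.
\]
The right-hand side is bounded, because $|T|\le\rho\,|\nabla u|$. In place of \eqref{trace} we obtain
\[
\sum_{i=1}^3Q(T_i)=2\int_Ba'(|\nabla u|^2)\,\frac{|T|^4}{\rho^4}\,dx .
\]
If the components of $T$ are orthogonal to $E^-$, the left-hand side is nonnegative. Since $a'<0$, this forces $T\equiv0$.
\end{proof}

\section{Geodesic balls}\label{geo}

Here $B$ denotes a geodesic ball of radius $r_0$ in hyperbolic space $\mathbb H^N$, or of radius $r_0\le\pi/2$ in the unit sphere $\mathbb S^N$. We use normal coordinates $x=r\xi$, $|\xi|=1$, at its centre. The Laplacian, the form $Q$ and the Morse index are taken with respect to the Riemannian metric.

\begin{theorem}
Let $u$ be a nonconstant solution to \eqref{P} in such a ball, satisfying one of the three conditions of Theorem~\ref{main}. Then $u$ is axially symmetric about a unit vector $p$, and its only critical points in $\overline B$ are $\pm r_0p$.
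\end{theorem}

\begin{proof}
Let $(\sn,\cs)$ stand for $(\sinh,\cosh)$ or $(\sin,\cos)$, according to the space, and let $\ct=\cs/\sn$. The orthogonal group acts isometrically in the coordinates $x$, so \eqref{kernel} still holds.

In the variables $(\rho,z,\omega)$ the metric has the form $h+\tilde\rho^2\,|d\omega|^2$, where the metric $h$ and the function $\tilde\rho=\rho\,\sn(r)/r$ depend only on $(\rho,z)$. We define $T_W$ as before, as the gradient of $u$ with respect to $\omega$. The proof of Lemma~\ref{spheres} then goes through, with orthonormal frames in place of coordinate directions and with $\tilde\rho$ in place of $\rho$ in the sums. Hence Section~\ref{proof} provides a stable direction of symmetry $e$.

The translation $\partial_e$ is replaced by the Killing field
\[
K_e:=(e\cdot\xi)\,\partial_r+\ct(r)\,e\cdot\nabla_\xi ,
\]
where $\nabla_\xi$ is the gradient on the unit sphere. We have $L_uK_eu=0$. If $u$ is radial, then $K_eu=u'(r)\,e\cdot\xi$, so the proof of Lemma~\ref{axis} remains valid. Let $p$ be the axis that it yields, and let $g=R_{pe}u$. Since $g>0$ in $B(e)\cup\Sigma(e)$, there are no critical points off the axis.

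For $|b|<r_0$, the Killing field $Z_b=\cs(b)\,R_{pe}+\sn(b)\,K_e$ vanishes at the point $bp$. The function $g_b=Z_bu$ solves $L_ug_b=0$ and vanishes on $D(e)$. The computation that led to \eqref{gb} now gives
\[
g_b=\big(\cs(b)-\sn(b)\,\ct(r_0)\,p\cdot\xi\big)\,g>0\quad\text{on }\Sigma(e).
\]
As in Lemma~\ref{slide}, it follows that $g_b>0$ in $B(e)$, and the Hopf lemma gives $\nabla g_b(bp)\ne0$. If $bp$ were a critical point of $u$, then $Z_bu$ would vanish there to second order, a contradiction. Finally, $\pm r_0p$ are critical points by axial symmetry and the Neumann condition.
\end{proof}

\section{Examples}\label{exe}

We return to the Euclidean unit ball.

\begin{example}
No bound larger than $N$ is possible in Theorem~\ref{main}, even for linear $f$. The first two distinct Neumann eigenvalues of $-\Delta$ in $B$ have multiplicities $1$ and $N$. Let $\mu$ be the next eigenvalue, and take $f(s)=\mu s$. Every corresponding eigenfunction solves \eqref{P} and has Morse index $N+1$.

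Choose an eigenfunction of the form $u=r^{1-N/2}J_{l+N/2-1}(\sqrt\mu\,r)\,Y_l(\xi)$, where $Y_l$ is a spherical harmonic of degree $l$. By the minimax principle, the second eigenvalue of angular degree $1$ is strictly larger than the second eigenvalue of degree $0$, and the latter is at least $\mu$. Hence $l\ne1$, and the origin is a critical point of $u$.

Thus Condition~2 is sharp. For a general $f$, the indices $N-2$, $N-1$ and $N$ are not decided by our results.
\end{example}

\begin{example}
Let $F$ be smooth, and let $u\in C^2(\overline B)$ be a nonconstant local minimizer of the Cahn--Hilliard energy
\[
\int_B\Big(\frac{\varepsilon^2}2\,|\nabla u|^2+F(u)\Big)\,dx
\]
among the functions with a prescribed mean. Then $u$ solves \eqref{P} with $f=\varepsilon^{-2}(c-F')$ for some constant $c$. The form $Q$ is nonnegative on the functions with zero mean, so $m(u)\le1$.

For the usual potential $F(s)=(1-s^2)^2/4$, neither $f$ nor $f'$ is convex. Nevertheless, if $N\ge4$, Condition~1 is satisfied. For every $\varepsilon>0$ and every value of the mean, $u$ is then strictly monotone in one direction. Each of its intermediate level sets is an axially symmetric disc that reaches $\partial B$. In particular, no locally minimizing state contains an interior droplet.
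\end{example}

\begin{example}
The functions $f(s)=\varepsilon^{-2}(\max\{s,0\}^q-s)$ with $q>1$, and $f(s)=\alpha e^s-\beta s$ with $\alpha,\beta>0$, are convex. They arise in the Gierer--Meinhardt and Keller--Segel models. Condition~2 applies to them in every dimension, including $N=3$. Hence a nonconstant solution with an interior critical point, or with two local maximum points in $\overline B$, has Morse index at least $N+1$. No smallness of the parameters is required.
\end{example}

\begin{thebibliography}{99}

\bibitem{CH} R.~G. Casten and C.~J. Holland, Instability results for reaction diffusion equations with Neumann boundary conditions, \emph{J. Differential Equations} \textbf{27} (1978), 266--273.

\bibitem{dD} J. de Dios Pont, Convex sets can have interior hot spots, arXiv:2412.06344.

\bibitem{Do} V.~L. Dol'nikov, A generalization of the ham sandwich theorem, \emph{Math. Notes} \textbf{52} (1992), 771--779.

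\bibitem{GT} D. Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, Berlin, 2001.

\bibitem{GG} F. Gladiali and A. Greco, Symmetry and monotonicity results for solutions of semilinear PDEs in sector-like domains, arXiv:2201.11988.

\bibitem{GPW} F. Gladiali, F. Pacella and T. Weth, Symmetry and nonexistence of low Morse index solutions in unbounded domains, \emph{J. Math. Pures Appl.} \textbf{93} (2010), 536--558.

\bibitem{Hi} M.~W. Hirsch, \emph{Differential Topology}, Springer, New York, 1976.

\bibitem{LS} H.~B. Lawson and J. Simons, On stable currents and their application to global problems in real and complex geometry, \emph{Ann. of Math.} \textbf{98} (1973), 427--450.

\bibitem{Ma} H. Matano, Asymptotic behavior and stability of solutions of semilinear diffusion equations, \emph{Publ. Res. Inst. Math. Sci.} \textbf{15} (1979), 401--454.

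\bibitem{Mi1} Y. Miyamoto, An instability criterion for activator--inhibitor systems in a two-dimensional ball, \emph{J. Differential Equations} \textbf{229} (2006), 494--508.

\bibitem{Mi2} Y. Miyamoto, An instability criterion for activator--inhibitor systems in a two-dimensional ball II, \emph{J. Differential Equations} \textbf{239} (2007), 61--71.

\bibitem{Pa} F. Pacella, Symmetry results for solutions of semilinear elliptic equations with convex nonlinearities, \emph{J. Funct. Anal.} \textbf{192} (2002), 271--282.

\bibitem{PW} F. Pacella and T. Weth, Symmetry of solutions to semilinear elliptic equations via Morse index, \emph{Proc. Amer. Math. Soc.} \textbf{135} (2007), 1753--1762.

\bibitem{Xin} Y.~L. Xin, Some results on stable harmonic maps, \emph{Duke Math. J.} \textbf{47} (1980), 609--613.

\bibitem{ZV} R.~T. \v Zivaljevi\'c and S.~T. Vre\'cica, An extension of the ham sandwich theorem, \emph{Bull. London Math. Soc.} \textbf{22} (1990), 183--186.

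\end{thebibliography}

\end{document}
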